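\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\red}{\twoheadrightarrow}
\newcommand{\LCb}{\mathsf{LC}_{\beta\eta}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\tree}{\mathsf{tree}}
\newcommand{\Dir}{\mathsf{Dir}}
\newcommand{\FV}{\mathsf{FV}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ph}{\varphi}

\title{Freeness and coherence of fixed-point operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which laws of recursion can hold in a language whose equality is generated by computation. Our languages are the monads presented by confluent left-linear second-order rewriting systems. The main example is the lambda calculus modulo $\beta\eta$.

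We prove that every fixed-point operator definable in such a language is \emph{free}: over any algebraic signature, the initial morphism from the syntax with recursion is injective. In particular, no fixed-point combinator satisfies an identity between $\mu$-terms that does not follow from unfolding. This proves, for recursion at ground type, the $\beta\eta$-form of a conjecture of Endrullis, Hendriks, Klop and Polonsky. We also show that this form fails at higher types.

We then settle the existence, in the lambda calculus, of the total and the coherent fixed-point operators of Ahrens, Hirschowitz, Lafont and Maggesi. Coherence along a non-injective map is impossible in all our languages. On the other hand, the lambda calculus has a family of operators that is coherent along all injections, and hence is symmetric in every arity.
\end{abstract}

\section{Introduction}

\subsection{Initial Semantics and the laws of recursion}

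In Initial Semantics, a language is specified by a signature and is characterised as the initial object of a category of models. Ahrens, Hirschowitz, Lafont and Maggesi \cite{AHLM21} develop this method with monads as models and with morphisms of modules as constructions. Their last example of a presentable signature concerns recursion. They define $n$-ary fixed-point operators for a monad, and call a family of these \emph{coherent} when it is compatible with all maps between sets of unknowns. They also identify the fixed-point combinators with the unary operators for the monad $\LCb$ of the lambda calculus. This provides a syntax for recursion, and leaves open which languages can implement it, and with which laws.

Least fixed points in domains satisfy many laws, such as
\[
\mu x.\mu y.f(x,y)=\mu z.f(z,z)
\qquad\text{and}\qquad
\mu x.f(g(x))=f(\mu x.g(f(x))).
\]
In a language whose equality is generated by computation, recursion is implemented by a term. There are infinitely many possible implementations, and their reduction behaviour can be very complicated. Can a clever choice satisfy some of these laws? In the terms of Initial Semantics: how large can the kernel of the initial morphism be?

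We answer this for all \emph{calculi}, by which we mean confluent left-linear second-order rewriting systems, with any number of auxiliary symbols and rules.
\begin{enumerate}
\item Every unary fixed-point operator definable in a calculus is free. It identifies two $\mu$-terms only if they are equal by finitely many foldings and unfoldings (Theorem~\ref{thm:free}).
\item No calculus has fixed-point operators that are coherent along a non-injective map. In particular, $\LCb$ has no coherent fixed-point operator (Theorem~\ref{thm:nocoh}).
\item The monad $\LCb$ has a family of fixed-point operators that is coherent along all injections. In particular, it has a total fixed-point operator (Theorem~\ref{thm:inj}).
\end{enumerate}

The proof of the first result never inspects the implementation. A finite term can display only part of the adjacencies in the infinite tree that it denotes. The sets of edges that can be displayed simultaneously form an ideal, which is invariant under conversion. The unfolding equation makes this ideal invariant under a shift, and this is enough to recover the position of every recursion binder, up to unfolding.

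\subsection{Related work}

The laws of fixed-point operators in semantic models are the subject of iteration theories \cite{BE93}; see also \cite{SP00}. The equality generated by unfolding alone is known as \emph{weak $\mu$-equality} and is studied in \cite{EGKO11}. The unfolding equation is treated within Initial Semantics in \cite{AHLM19}.

The closest earlier work is by Endrullis, Hendriks, Klop and Polonsky \cite{EHKP14,EHKP17}. Using clocked B\"ohm trees, they answer a question of Plotkin: no fixed-point combinator satisfies the first law displayed above. They conjecture that, in general, translation by any fixed-point combinator reflects conversion between simply typed terms with recursion. Manzonetto, Polonsky, Saurin and Simonsen \cite{MPSS19} pursue this idea as an approach to Statman's problem on double fixed-point combinators \cite{Sta93}, and obtain partial results for a class of combinators.

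Theorem~\ref{thm:free} treats all identities between $\mu$-terms and all combinators at once, and is not specific to the lambda calculus. It does not settle the original conjecture, which concerns $\beta$-conversion at all types, and it says nothing about Statman's problem. Sections~\ref{ss:ground} and~\ref{ss:higher} describe what we obtain for typed terms.

We use three known techniques: origin tracking \cite{BKV00}, the latest appearance record from the theory of infinite games \cite{GH82}, and, in one example, the type-directed translations of normalisation by evaluation \cite{BS91}. Unlike those of \cite{AHLM21}, our proofs have not been checked by computer.

\subsection{Organisation of the paper}

Section~\ref{s:calculi} introduces calculi. In Section~\ref{s:operators}, we define fixed-point operators and state the three theorems. Our invariant is constructed in Section~\ref{s:tight}, and freeness is proved in Section~\ref{s:proof}. Section~\ref{s:coherence} contains the proofs of the two results on coherence. Examples are collected in Section~\ref{s:examples}.

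\section{Calculi and their monads}\label{s:calculi}

In this section, we fix our notion of calculus and record two elementary properties of reduction. We refer to \cite{KOR93} for second-order rewriting and to \cite{Bar84} for the lambda calculus.

\subsection{Terms and rules}

An \emph{algebraic signature} is a set of symbols, each with an arity $[a_1,\dots,a_n]$. A \emph{term} is a variable or an expression $f(\vec x_1.M_1,\dots,\vec x_n.M_n)$, where $\vec x_i$ is a list of $a_i$ bound variables. The latter term is \emph{headed} by $f$, and $M_i$ is its $i$-th \emph{argument}. We usually omit the lists $\vec x_i$. Terms are taken up to renaming of bound variables, all substitutions avoid capture, and $\equiv$ denotes identity of terms.

\emph{Meta-terms} may also contain metavariables $Z(M_1,\dots,M_k)$. A \emph{left-linear rule} over a signature $\Delta$ is a pair $l\to r$ of meta-terms without free variables, such that:
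\begin{itemize}
\item $l$ is headed by a symbol of $\Delta$;
\item each metavariable occurs at most once in $l$, applied to distinct bound variables;
\item each metavariable of $r$ occurs in $l$.
\end{itemize}
A \emph{step} has the form $C[l\theta]\to C[r\theta]$, where $C$ is a context and $\theta$ assigns values to the metavariables. We write $\red$ for reduction in finitely many steps and $=$ for conversion.

\begin{defi}
A \emph{calculus} $\C$ is an algebraic signature $\Delta$ with a set of left-linear rules, such that reduction is confluent on the terms over $\Delta+\Sigma$ for every algebraic signature $\Sigma$. The symbols of $\Sigma$ are called \emph{inert}. We denote by $\C_\Sigma$ the monad of terms over $\Delta+\Sigma$ modulo conversion.
\end{defi}

\begin{exa}
A left-linear system in which every critical pair consists of two identical terms is confluent \cite{OR94}, and inert symbols create no critical pairs. Such a system is therefore a calculus. This covers combinatory logic, and the lambda calculus with the first or both of the rules
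\[
\app(\abs(x.Z(x)),W)\to Z(W),\qquad \abs(x.\app(Z,x))\to Z .
\]
With both rules and $\Sigma=\emptyset$, we obtain the monad $\LCb$.
\end{exa}

\subsection{Inert symbols}

The reducts of a term $f(M_1,\dots,M_n)$ with $f$ inert are the terms $f(N_1,\dots,N_n)$ with $M_i\red N_i$. We say that a free variable is \emph{guarded} in a term if each of its occurrences is an argument of an inert symbol.

\begin{lem}\label{lem:desc}
Let $M\red N$.
\begin{enumerate}
\item For each subterm $f(N_1,\dots,N_n)$ of $N$ with $f$ inert, there are a subterm $f(M_1,\dots,M_n)$ of $M$ and a substitution $\sigma$ such that $M_i[\sigma]\red N_i$ for all $i$.
\item If $x$ is guarded in $M$, then it is guarded in $N$. If, moreover, $x$ occurs as the $i$-th argument of $f$ in $N$, then it occurs as the $i$-th argument of $f$ in $M$.
\end{enumerate}
\end{lem}
\begin{proof}
It suffices to treat one step $C[l\theta]\to C[r\theta]$. An inert occurrence in the result lies in $C$, or in a copy of some $\theta(Z)$ in which terms have been substituted for the parameters of $Z$. In the first case, each of its arguments is unchanged or undergoes the step. In the second, they all undergo the same substitution. This gives (1).

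All symbols of $l$ belong to $\Delta$. So a guarded occurrence of $x$ lies, together with the symbol just above it, in $C$ or in a single $\theta(Z)$. Every occurrence of $x$ in the result is a copy of such an occurrence. This gives (2).
\end{proof}

A \emph{labelling} of a term $N$ is a term $N^*$, over some other inert signature, that is sent to $N$ by an arity-preserving map of inert symbols. The inert symbols of $N^*$ are called \emph{labels}.

\begin{lem}\label{lem:lift}
Every reduction of $N^*$ projects to a reduction of $N$, and every reduction of $N$ lifts to a reduction of $N^*$.
\end{lem}
\begin{proof}
The rules contain no inert symbol and repeat no metavariable on the left. Hence being a redex does not depend on the labels.
\end{proof}

We shall also substitute terms for inert symbols. Let $\ph$ be an inert symbol of arity $[0]$, and let $B$ be a term with a distinguished variable $x$. We write $H\{x.B\}$ for the result of replacing $\ph$ by $B$ throughout $H$, so that
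\[
\ph(A)\{x.B\}\equiv B[A\{x.B\}/x].
\]
If $H\red H'$ and $B\red B'$, then $H\{x.B\}\red H'\{x.B'\}$. The same applies to the simultaneous replacement of several symbols, with any number of arguments.

\section{Fixed-point operators}\label{s:operators}

In this section, we recall the operators of \cite{AHLM21} and state our results. We identify $n$ with $\{1,\dots,n\}$. For a monad $R$ on sets, $R^{(n)}$ is the module of terms with $n$ additional variables $x_1,\dots,x_n$. A map of modules is \emph{linear} if it commutes with substitution.

\begin{defi}[\cite{AHLM21}]
A \emph{rough $n$-ary fixed-point operator} for $R$ is a linear map $\fix_n\colon (R^{(n)})^n\to R^n$ such that
\[
\fix_n(t)_i=t_i[\fix_n(t)_1/x_1,\dots,\fix_n(t)_n/x_n].
\]
Operators $\fix_p$ and $\fix_q$ are \emph{coherent along} a map $u\colon p\to q$ if, for all $t\in (R^{(p)})^q$ and $i\in p$,
\[
\fix_p\bigl((t_{u(j)})_{j\in p}\bigr)_i
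=\fix_q\bigl((t_l[x_{u(1)}/x_1,\dots,x_{u(p)}/x_p])_{l\in q}\bigr)_{u(i)}.
\]
A family $(\fix_n)_n$ is a \emph{total} fixed-point operator if it is coherent along all permutations, and a \emph{coherent} one if it is coherent along all maps.
\end{defi}

\begin{defi}
A \emph{definable $n$-ary operator} in a calculus consists of closed terms $G_1,\dots,G_n$ over $\Delta+\{\ph_1,\dots,\ph_n\}$ such that
\[
G_i=\ph_i(G_1,\dots,G_n)\qquad(1\le i\le n).
\]
Here the $\ph_i$ are inert, have $n$ arguments, and bind no variable. For $n=1$, we write $G=\ph(G)$.
\end{defi}

Replacing each $\ph_j$ by $t_j$ yields a rough fixed-point operator for every monad $\C_\Sigma$. We say that definable operators are coherent along $u$ if this holds for all $\Sigma$. For the lambda calculus, definability is automatic.

\begin{lem}\label{lem:definable}
Every rough fixed-point operator for $\LCb$ comes from a definable one. Coherence along a map passes to these definable operators.
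\end{lem}
\begin{proof}
Write $R=\LCb$. Abstraction is an isomorphism of modules $R^{(n)}\cong R$. A linear map $R^n\to R$ is determined by its value on a tuple of distinct variables $F_1,\dots,F_n$, since every tuple is a substitution instance of this one. Hence there are terms $Y_i$, with no other free variables, such that
\[
\fix_n(t)_i=Y_i[\lambda\vec x.t_1/F_1,\dots,\lambda\vec x.t_n/F_n].
\]
Let $G_i$ be obtained from $Y_i$ by substituting $\lambda\vec x.\ph_j(\vec x)$ for each $F_j$. The fixed-point and coherence equations hold when each $t_j$ is a fresh variable applied to $\vec x$. Substituting for these fresh variables gives the required equations in every $\C_\Sigma$.
\end{proof}

The \emph{$\mu$-terms} over $\Sigma$ are the terms over $\Sigma$ and one further symbol $\mu$, of arity $[1]$. Let $=_\mu$ be the congruence generated by
\[
\mu x.t=_\mu t[\mu x.t/x].
\]
The $\mu$-terms modulo $=_\mu$ form the initial model of $\Sigma$ with a unary fixed-point operator (cf.\ \cite{AHLM19}). Given a definable unary operator $G$, the initial morphism to $\C_\Sigma$ is the translation $t\mapsto t^G$ that commutes with variables and symbols of $\Sigma$ and satisfies
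\[
(\mu x.t)^G\equiv G\{x.t^G\}.
\]

\begin{thm}[Freeness]\label{thm:free}
Let $G$ and $G'$ be definable unary operators in a calculus, and let $s$ and $t$ be $\mu$-terms over an algebraic signature. If $s^G=t^{G'}$, then $s=_\mu t$. In particular, the initial morphism $t\mapsto t^G$ is injective.
\end{thm}

\begin{thm}\label{thm:nocoh}
In a calculus, definable operators are never coherent along a non-injective map. In particular, $\LCb$ has no coherent fixed-point operator.
\end{thm}

\begin{thm}\label{thm:inj}
The monad $\LCb$ has a family of rough fixed-point operators that is coherent along all injections. In particular, it has a total fixed-point operator.
\end{thm}

Thus the presentable signature $\int^{n} n\times(\Theta^{(n)})^n$ of \cite{AHLM21} acts on $\LCb$ by fixed-point operators when the coend is taken over injections, and does not when it is taken over all maps.

\section{Trees and tight sets}\label{s:tight}

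In this section, we fix a calculus and construct our invariant of conversion.

The \emph{tree} of a term $M$ is defined corecursively. If $M\red f(M_1,\dots,M_n)$ with $f$ inert, then $\tree(M)$ has root $f$, with its bound variables, and subtrees $\tree(M_i)$. If $M$ reduces to a variable, then $\tree(M)$ is a leaf carrying that variable. Otherwise it is the leaf $\bot$. By confluence, the tree is well defined and invariant under conversion.

A \emph{path} of $M$ is a word of argument indices at which $\tree(M)$ carries a symbol. A \emph{branch} is an infinite word all of whose finite prefixes are paths. Every finite part of the tree is displayed at the top of some reduct of $M$.

By Lemma~\ref{lem:lift}, the tree of a labelling of $N$ is a labelling of $\tree(N)$. Let $N^\ell$ be the \emph{finest} labelling, in which each inert occurrence of $N$ is its own label. The \emph{origin} of a path $\pi$ in $N$ is the occurrence found at $\pi$ in $\tree(N^\ell)$. Every labelling $N^*$ is a projection of $N^\ell$. Therefore:
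\begin{equation}\label{eq:label}
\text{the label at $\pi$ in $\tree(N^*)$ is the label that $N^*$ gives to the origin of $\pi$.}
\end{equation}

\begin{defi}
A nonempty path $\nu i$ is \emph{direct} in $N$ if the $i$-th argument of the origin of $\nu$ in $N$ is headed by an inert symbol. We write $\Dir(N)$ for the set of direct paths.
\end{defi}

\begin{lem}\label{lem:dir}\leavevmode
\begin{enumerate}
\item If $\nu i\in\Dir(N)$, then the origin of $\nu i$ lies strictly inside the origin of $\nu$.
\item If $N\red N'$, then $\Dir(N)\subseteq\Dir(N')$.
\item If $f$ is inert and $\pi$ is nonempty, then $i\pi\in\Dir(f(N_1,\dots,N_n))$ if and only if $\pi\in\Dir(N_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\nu i$ be direct. Let $a$ be the origin of $\nu$, and let $b$ be the occurrence heading its $i$-th argument. By Lemma~\ref{lem:desc}, in every reduct of $N^\ell$, every occurrence of $a$ has its $i$-th argument headed by $b$.

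For (1), apply this to a reduct that displays $\nu$: the origin of $\nu i$ is $b$. For (2), lift the reduction to $N^\ell\red N'^*$. By \eqref{eq:label}, the origin of $\nu$ in $N'$ has the label $a$ in $N'^*$, so its $i$-th argument is headed by an inert symbol. Finally, (3) holds because the subtree of $\tree(f(N_1,\dots,N_n)^\ell)$ at $i$ is $\tree(N_i^\ell)$.
\end{proof}

\begin{defi}
A set $E$ of nonempty paths of $M$ is \emph{tight} for $M$ if $E\subseteq\Dir(N)$ for some term $N$ convertible to $M$.
\end{defi}

Convertible terms have the same tight sets. By Lemma~\ref{lem:dir}(2), the term $N$ may be taken to be a reduct of $M$.

\begin{prop}\label{prop:tight}\leavevmode
\begin{enumerate}
\item Subsets and finite unions of tight sets are tight.
\item For $f$ inert, $E$ is tight for $M_i$ if and only if $iE$ is tight for $f(M_1,\dots,M_n)$.
\item No tight set contains all sufficiently long prefixes of a branch.
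\end{enumerate}
\end{prop}
\begin{proof}
For (1), use confluence and Lemma~\ref{lem:dir}(2). For (2), use Lemma~\ref{lem:dir}(3) and the form of the reducts of $f(M_1,\dots,M_n)$. If (3) failed, Lemma~\ref{lem:dir}(1) would give an infinite strictly decreasing sequence of subterms of a term.
\end{proof}

The paths of a definable unary operator are the words $1^n$. The following consequence of the unfolding equation is all that we need to know about its tight sets.

\begin{cor}\label{cor:progression}
Let $G$ be a definable unary operator and let $a,m\ge1$. Then $\{1^{a+km}\mid k\ge0\}$ is not tight for $G$.
\end{cor}
\begin{proof}
Since $G=\ph(G)$, if $E$ is tight for $G$, then so is $1E$. If our set $E$ were tight, then $E\cup 1E\cup\dots\cup1^{m-1}E$ would be tight. This set contains $1^n$ for all $n\ge a$, contrary to Proposition~\ref{prop:tight}(3).
\end{proof}

\section{Proof of Theorem~\ref{thm:free}}\label{s:proof}

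We first relate the direct paths of an operator to those of its instances. We then compute enough tight sets of $t^G$ from the $\mu$-term $t$ alone, and show that these determine $t$ up to unfolding. Throughout, $G$ is a definable unary operator.

\subsection{Instances of an operator}

A \emph{body} is a term $B$, headed by an inert symbol, in which the distinguished variable $x$ is guarded. A \emph{first return} of $B$ is a word at which $\tree(B)$ has the leaf $x$. By Lemma~\ref{lem:desc}, a reduct of a body is a body, with the same first returns.

\begin{lem}\label{lem:instance}
Let $H$ be a term over $\Delta+\{\ph\}$ convertible to $G$. Let $\rho_1,\dots,\rho_n$ be first returns of a body $B$.
\begin{enumerate}
\item For $n\ge1$, we have $\rho_1\cdots\rho_n\in\Dir(H\{x.B\})$ if and only if $1^n\in\Dir(H)$.
\item For $n\ge0$, if $\pi\in\Dir(B)$, then $\rho_1\cdots\rho_n\pi\in\Dir(H\{x.B\})$.
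\end{enumerate}
\end{lem}
\begin{proof}
Label $H\{x.B\}$ as follows. When an occurrence $o$ of $\ph$ in $H$ is replaced by a copy of $B$, give the label $(o,b)$ to the copy of the inert occurrence $b$ of $B$.

Let $o_k$ be the origin of $1^k$ in $H$. Then $H^\ell\red o_0(o_1(\cdots o_k(H')\cdots))$ for every $k$ and a suitable $H'$. Substituting the labelled copies of $B$ into this reduction, we see that the labelled tree of $H\{x.B\}$ carries the label $(o_k,b)$ at $\rho_1\cdots\rho_k\nu$, whenever $\nu$ is a path of $B$ with origin $b$. By \eqref{eq:label}, the origin of this path has the label $(o_k,b)$ as well.

Every occurrence with this label has $U[A\{x.B\}/x]$ as its $i$-th argument, where $U$ is the $i$-th argument of $b$ in $B$, and $A$ is the argument of $o_k$ in $H$. If $\nu i\in\Dir(B)$, then $U$ is headed by an inert symbol. This gives (2).

For (1), take $k=n-1$ and write $\rho_n=\nu i$. Lemma~\ref{lem:desc}(2), applied to $B^\ell$, shows that $U\equiv x$. The argument in question is therefore $A\{x.B\}$. It is headed by an inert symbol if and only if $A$ is headed by $\ph$, that is, if and only if $1^n\in\Dir(H)$.
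\end{proof}

A reduct of $G\{x.B\}$ need not be an instance, since different copies of a subterm may have been reduced differently. The next lemma shows that the copies can be synchronised.

\begin{lem}\label{lem:cofinal}
Let $B$ be a body with at least one first return. If $G\{x.B\}\red N$, then $N\red H\{x.B'\}$ for some reduct $B'$ of $B$ and some term $H$ over $\Delta+\{\ph\}$ convertible to $G$.
\end{lem}
\begin{proof}
Below, the letter $A$ stands for terms over $\Delta+\{\ph\}$ in which the free variables of $B$ are not used. Define a relation $N\rhd A$ inductively:
\begin{enumerate}
\item[(a)] $v\rhd v$ for a variable $v$;
\item[(b)] $d(N_1,\dots,N_k)\rhd d(A_1,\dots,A_k)$ if $d\in\Delta$ and $N_i\rhd A_i$ for all $i$;
\item[(c)] $B'[N_1,\dots,N_k]\rhd\ph(A_1)$ if $B\red B'$, if $N_j\rhd A_j$ for all $j$, and if $A_1,\dots,A_k$ are pairwise convertible.
\end{enumerate}
In (c), the terms $N_1,\dots,N_k$ are substituted for the $k$ occurrences of $x$ in $B'$. We have $k\ge1$, because $x$ is a leaf of $\tree(B')$. Clearly $G\{x.B\}\rhd G$. Induction on derivations gives two facts:
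\begin{itemize}
\item if $N\rhd A$, then $\FV(A)\subseteq\FV(N)$;
\item if $N\rhd A$ and $N'\rhd A'$, then $N[N'/v]\rhd A[A'/v]$, for $v$ not free in $B$.
\end{itemize}

\emph{Claim 1. If $N\rhd A$ and $N\to N'$, then $N'\rhd A'$ for some $A'$ convertible to $A$.}
We use induction on the derivation. A step inside some $N_i$, in (b) or in (c), is covered by the induction hypothesis.

Consider a step $l\theta\to r\theta$ at the root in (b). The terms arising from (c) are headed by inert symbols, so the derivation follows the symbols and bound variables of $l$ using only (a) and (b). At each metavariable it relates a subterm of $N$ to a subterm of $A$. By the first fact, the latter contains no bound variable that the metavariable forbids. As $l$ is linear, $A\equiv l\theta'$, with $\theta(Z)\rhd\theta'(Z)$ for all $Z$. The second fact and induction on $r$ give $r\theta\rhd r\theta'$.

It remains to consider a step at a position of $B'$ in (c). The variable $x$ is guarded in $B'$, so the pattern of the redex does not reach any $N_j$. Also, no variable bound in $B'$ is free in any $N_j$. The step thus comes from a step $B'\to B''$, and $N'$ is $B''$ with one of the $N_j$ at each occurrence of $x$. Hence $N'\rhd\ph(A_j)$ for some $j$, and $\ph(A_j)=\ph(A_1)$.

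\emph{Claim 2. If $N\rhd A$, then $N\red A'\{x.B''\}$ for some reducts $A'$ of $A$ and $B''$ of $B$.}
Again we use induction. Case (a) is trivial, and in (b) we take a common reduct of the bodies obtained for the arguments. In (c), we have $N_j\red A_j'\{x.B_j\}$ with $A_j\red A'_j$ and $B\red B_j$. Choose a common reduct $A''$ of the $A_j'$, and a common reduct $B''$ of $B',B_1,\dots,B_k$. Then
\[
N\red B''[A''\{x.B''\}/x]\equiv\ph(A'')\{x.B''\}.
\]

The lemma follows by iterating Claim 1 and then applying Claim 2.
\end{proof}

\subsection{Counters}

We write $\bot$ also for the $\mu$-term $\mu x.x$. The \emph{simple} $\mu$-terms are generated by
\[
t::=v\mid\bot\mid\mu x.f(t_1,\dots,t_n)\qquad(f\in\Sigma).
\]
They are closed under substitution.

\begin{lem}
Every $\mu$-term is $=_\mu$-equal to a simple one.
\end{lem}
\begin{proof}
We use induction. We have $f(\vec t\,)=_\mu\mu x.f(\vec t\,)$ for a fresh $x$. Now consider $\mu x.t$ with $t$ simple. If $t\equiv x$, this term is $\bot$. If $t$ is another variable or $\bot$, then $\mu x.t=_\mu t$. If $t\equiv\mu y.f(\vec u)$, then $\mu x.t=_\mu\mu x.f(\vec u[t/y])$.
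\end{proof}

We view a simple term $t$ as a finite graph. Its \emph{nodes} are the subterm occurrences $\mu x.f(t_1,\dots,t_n)$, and we name each node by its variable $x$. Its ancestors in the term are said to be \emph{above} it. An argument $t_i$ that is a node gives a \emph{forward edge} to that node. An argument that is a $\mu$-bound variable gives a \emph{back edge} to the node binding it. All other arguments are \emph{leaves}.

The term $\bot^G$ is closed and contains no inert symbol, so its tree is $\bot$. By the unfolding equation, $\tree(t^G)$ is therefore the unfolding of this graph, whatever $G$ is. Its paths are the walks from the root, written as words of argument indices.

A \emph{return} from a node $x$ is a nonempty walk from $x$ to $x$ that stays within the subterm at $x$. It ends with a back edge, and is a concatenation of first returns of the body at $x$. The \emph{counter} of a path ending at $x$ is the number of back edges to $x$ taken since the path last took the forward edge into $x$, or since the start if $x$ is the root.

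\begin{lem}\label{lem:bounded}
For a simple term $t$, a set of nonempty paths with bounded counters is tight for $t^G$.
\end{lem}
\begin{proof}
Let $K$ be a bound, and put $H\equiv\ph^{K+1}(G)$. This is a definable operator convertible to $G$, so $t^H=t^G$. Moreover, $1^n\in\Dir(H)$ for $1\le n\le K$. We show by induction on $t$ that every nonempty path with counter at most $K$ is direct in $t^H$.

Only the case $t\equiv\mu x.f(t_1,\dots,t_m)$ has paths. Here $t^H\equiv H\{x.B\}$, where $B\equiv f(t_1^H,\dots,t_m^H)$. This is a body, since $x$ occurs in $t$ only as an argument of symbols of $\Sigma$, and the translation preserves this. A nonempty path has one of two forms, in which the $\rho_j$ are first returns of $B$.

The path $\rho_1\cdots\rho_n$ has counter $n$, and Lemma~\ref{lem:instance}(1) applies. The path $\rho_1\cdots\rho_n\,i\pi$, with $\pi$ a path of $t_i$, has the counter of $\pi$ in $t_i$. By Lemma~\ref{lem:instance}(2), it suffices to show that $i\pi\in\Dir(B)$. If $\pi$ is empty, then $t_i$ is a node, and $t_i^H$ is headed by an inert symbol because $H$ is headed by $\ph$. Otherwise we use the induction hypothesis and Lemma~\ref{lem:dir}(3).
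\end{proof}

A nonempty closed walk has a \emph{highest} node $x$, and stays within the subterm at $x$. Indeed, the only way to leave that subterm is a back edge to a node above $x$.

\begin{prop}\label{prop:loops}
Let $p$ be a path of a simple term $t$. Let $q$ be a nonempty closed walk, and $r$ a nonempty walk, both starting at the end of $p$. Let $x$ be the highest node of $q$, and put
\[
E=\{pq^kr\mid k\ge0\}.
\]
\begin{enumerate}
\item If $E$ is not tight for $t^G$, then $r$ stays within the subterm at $x$ and ends at $x$.
\item If $p$ ends at $x$ and $r$ is a return from $x$, then $E$ is not tight for $t^G$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Suppose that $r$ ends at a node $w\ne x$. Then either $q$ never visits $w$, or each round of $q$ takes the forward edge into $w$. In both cases the counters of $E$ are at most $|p|+|q|+|r|$. Suppose next that $r$ ends at $x$ but leaves the subterm at $x$. Then $r$ takes the forward edge into $x$, and the counters are at most $|r|$. In either situation $E$ is tight, by Lemma~\ref{lem:bounded}.

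(2) Unfold $t$ along $p$. We reach a simple term $t_p$, which is the subterm at $x$ with terms substituted for the variables of the nodes above $x$. We have $t_p^G\equiv G\{x.B\}$ for a body $B$. The words $q$ and $r$ are concatenations of $m\ge1$ and $a\ge1$ first returns of $B$, respectively.

Suppose that $E$ is tight. By Proposition~\ref{prop:tight}(2), the set $\{q^kr\mid k\ge0\}$ is tight for $G\{x.B\}$. By Lemmas~\ref{lem:cofinal} and~\ref{lem:dir}(2), it is contained in $\Dir(H\{x.B'\})$, where $H$ is convertible to $G$ and $B'$ is a reduct of $B$. Lemma~\ref{lem:instance}(1) then gives $1^{a+km}\in\Dir(H)$ for all $k$. This contradicts Corollary~\ref{cor:progression}.
\end{proof}

\subsection{Matching the loops}

Now let $s$ and $t$ be simple, with $s^G=t^{G'}$. These two terms have the same tree and the same tight sets. Each path ends at a node $x$ of $s$ and at a node $y$ of $t$. We call the path \emph{matched} if the returns from $x$ and the returns from $y$ are the same words. We call a path \emph{closed} if it has the form $\pi\rho$, where $\pi$ is matched and $\rho$ is a return from its end. Both notions are symmetric in $s$ and $t$.

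\begin{lem}\label{lem:branch}
Every branch has a closed prefix.
\end{lem}
\begin{proof}
Let $x$ be the highest node of $s$ that the branch visits infinitely often. From some point on, the branch stays within the subterm at $x$. As $t$ is finite, we can choose prefixes $p$ and $pq$ beyond this point, with $q$ nonempty, that both end at $x$ in $s$ and at the same node $y$ in $t$. Thus $q$ is a return from $x$, and a closed walk in $t$.

By Proposition~\ref{prop:loops}(2) for $s$, the set $\{pq^kq\mid k\ge0\}$ is not tight. By Proposition~\ref{prop:loops}(1) for $t$, the walk $q$ ends at its own highest node. So $y$ is the highest node of $q$ in $t$.

Now let $r$ be any nonempty word such that $pr$ is a path. Proposition~\ref{prop:loops} shows that $r$ is a return from $x$ if and only if $\{pq^kr\mid k\ge0\}$ is not tight, and likewise for $y$. Hence $p$ is matched, and $pq$ is closed.
\end{proof}

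\begin{proof}[Proof of Theorem~\ref{thm:free}]
We may assume that $s$ and $t$ are simple. If their common tree is a leaf, then $s\equiv t$. Otherwise, let $T$ be the set of paths that are not closed and have no closed prefix. It is finite, by Lemma~\ref{lem:branch} and K\H{o}nig's lemma.

We rewrite $s$ from the root downwards along $T$. On reaching $\pi\in T$, we hold a term of the form $\mu x.f(\vec u)$. If $\pi$ is matched, we keep the binder and rename its variable to $z_\pi$. If not, we unfold it once. In both cases we continue with the arguments of $f$.

The following invariant is maintained, up to renaming of the variables bound by symbols of $\Sigma$. The term held at $\pi$ is the subterm of $s$ at the end of $\pi$, with the variable of each node $w$ above it replaced as follows. Let $\pi'$ be the longest prefix of $\pi$ that ends at $w$. The variable is replaced by $z_{\pi'}$ if $\pi'$ is matched, and by the term held at $\pi'$ if not.

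To check this, consider the $i$-th argument at $\pi\in T$.
\begin{itemize}
\item If it is a leaf of $s$, then we find there the leaf of the common tree.
\item If it is a forward edge, then $\pi i$ is not closed, since returns end with back edges. So $\pi i\in T$, and the invariant holds at $\pi i$.
\item If it is a back edge to $w$, let $\pi'$ be the longest prefix of $\pi$ that ends at $w$. Then $\pi i$ is $\pi'$ followed by a return. It cannot also be a shorter matched prefix followed by a return, for then $\pi'$ would be closed. So there are two cases. If $\pi'$ is matched, then $\pi i$ is closed, and the argument is $z_{\pi'}$. If not, then $\pi i\in T$, and the argument is the term held at $\pi'$. In the latter case the invariant holds at $\pi i$, since no node above $w$ has been visited after $\pi'$.
\end{itemize}

We obtain a term $\bar s=_\mu s$ with the following description. It has the symbols of the common tree at the paths in $T$, and a binder $\mu z_\pi$ at each matched $\pi\in T$. At a closed path $\pi i$ with $\pi\in T$, it has the variable $z_{\pi'}$, where $\pi'$ is the unique matched prefix whose remainder is a return. Its other leaves are those of the common tree.

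This description is symmetric in $s$ and $t$. The same procedure applied to $t$ therefore yields the same term, and $s=_\mu t$.
\end{proof}

\section{Coherence}\label{s:coherence}

In this section, we prove the two results on systems of equations.

\subsection{Proof of Theorem~\ref{thm:nocoh}}

Let $u\colon p\to q$ satisfy $u(j)=u(j')$ with $j\ne j'$. Suppose that definable operators $(G_i)_{i\in p}$ and $(G'_l)_{l\in q}$ are coherent along $u$. Take inert symbols $\psi_1,\dots,\psi_q$ with $p$ arguments, and apply coherence to $t_l=\psi_l(x_1,\dots,x_p)$ and $i=1$. This gives two convertible terms:
\begin{itemize}
\item the term $M$ obtained from $G_1$ by replacing each $\ph_k$ by $\psi_{u(k)}$;
\item the term $M'$ obtained from $G'_{u(1)}$ by replacing each $\ph_l(z_1,\dots,z_q)$ by $\psi_l(z_{u(1)},\dots,z_{u(p)})$.
\end{itemize}
Let $N$ be a common reduct. In $M'$, every inert occurrence has identical $j$-th and $j'$-th arguments. By Lemma~\ref{lem:desc}, every inert occurrence in $N$ has convertible $j$-th and $j'$-th arguments.

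On the other hand, $G_1$ is a labelling of $M$. So $N$ has a labelling $N^*$ with $G_1\red N^*$. Every word over $p$ is a path of $N$, and $\tree(N^*)$ has the distinct labels $\ph_j$ and $\ph_{j'}$ at $\nu j$ and $\nu j'$, for every $\nu$.

We claim that the origin of $\nu j$ in $N$ always lies strictly inside the origin $o$ of $\nu$. Define a further labelling $N^\dagger$ of $N$. The occurrence $o$ receives a new label. The occurrences strictly inside $o$ keep their symbols $\psi_l$ from $N$. All other occurrences receive their labels from $N^*$.

The $j$-th and $j'$-th arguments of $o$ are the same in $N^\dagger$ as in $N$, so they are convertible. By Lemma~\ref{lem:desc}, this remains true for every occurrence of the new label in every reduct of $N^\dagger$. Hence $\tree(N^\dagger)$ has the same label at $\nu j$ and at $\nu j'$. By \eqref{eq:label}, the origins of these two paths have the same label in $N^\dagger$. If the first were not strictly inside $o$, then neither would be the second, and they would have the same label in $N^*$. This is false, and the claim follows.

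The origins of $j,jj,jjj,\dots$ now form an infinite strictly decreasing sequence of subterms of $N$, which is impossible. The statement about $\LCb$ follows by Lemma~\ref{lem:definable}. \qed

\subsection{Proof of Theorem~\ref{thm:inj}}

A lambda term has to receive the equations of a system in some order. Our operator reorders them as it runs, by moving the equation in use to the front. We arrange the recursion so that the initial order is forgotten after a finite conversion.

We regard $a\in S_n$ as the list $a(1),\dots,a(n)$, and $S_k$ as the subgroup of $S_n$ that fixes every $l>k$. Let $c_l\in S_l$ be given by $c_l(1)=l$ and $c_l(i)=i-1$ for $1<i\le l$. Thus $ac_l$ is the list $a$ with its $l$-th entry moved to the front.

We define closed terms $L_k$ taking $k!$ arguments, which are indexed by $S_k$ in some fixed order. Put $L_0=\lambda z.z$. Given $L_{k-1}$, the fixed-point theorem of the lambda calculus provides a closed term $L_k$ such that
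\begin{equation}\label{eq:L}
L_k\,(H_g)_{g\in S_k}
=L_{k-1}\,\Bigl(\lambda x_1\dots x_{k-1}.\;H_h\,x_1\cdots x_{k-1}\,\bigl(L_k\,(H_{hc_kg})_{g\in S_k}\bigr)\Bigr)_{h\in S_{k-1}}.
\end{equation}
Given a system $t=(t_1,\dots,t_n)$, put $F_j=\lambda x_1\dots x_n.t_j$. For $a\in S_n$, put
\[
H_a=\lambda x_1\dots x_n.\;F_{a(1)}\,x_{a^{-1}(1)}\cdots x_{a^{-1}(n)},
\qquad
V(a)=L_n\,(H_{ag})_{g\in S_n}.
\]

\begin{lem}\label{lem:level}
For $0\le k\le n$ and $a\in S_n$,
\[
V(a)=L_k\,\bigl(\lambda x_1\dots x_k.\;H_{ah}\,x_1\cdots x_k\,V(ahc_{k+1})\cdots V(ahc_n)\bigr)_{h\in S_k}.
\]
\end{lem}
\begin{proof}
We use downward induction on $k$, for all $a$ at once. The case $k=n$ is the definition of $V$. Assume the formula for some $k\ge1$, and let $(H'_h)_{h\in S_k}$ be the family on its right-hand side. For $h\in S_{k-1}$, the family $(H'_{hc_kg})_{g\in S_k}$ is the one associated with $ahc_k$. So $L_k\,(H'_{hc_kg})_{g}=V(ahc_k)$. Applying \eqref{eq:L} to $L_k\,(H'_h)_h$ now gives the formula for $k-1$.
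\end{proof}

After expanding $H_{ah}$, the lemma reads
\begin{equation}\label{eq:level}
V(a)=L_k\,\bigl(\lambda x_1\dots x_k.\;F_{ah(1)}\,y_1\cdots y_n\bigr)_{h\in S_k}.
\end{equation}
Here, for each $j$ and with $l=(ah)^{-1}(j)$, we have $y_j=x_l$ if $l\le k$, and $y_j=V(ahc_l)$ if $l>k$.

\begin{lem}\label{lem:forget}
The conversion class of $V(a)$ depends only on $a(1)$.
\end{lem}
\begin{proof}
We show by downward induction on $k\ge1$ that $V(a)=V(b)$ whenever $a$ and $b$ have the same first $k$ entries. This is trivial for $k=n$. For $k<n$, compare the instances of \eqref{eq:level} for $a$ and for $b$. For each $h\in S_k$, the heads agree, and so do the $y_j$ with $j$ among the first $k$ entries. For any other $j$, both terms $y_j$ are values of $V$ at lists beginning with
\[
j,\ ah(1),\ \dots,\ ah(k).
\]
They are convertible by the induction hypothesis.
\end{proof}

We define $\fix_n(t)_i=V(a)$ for any $a$ with $a(1)=i$. This is a closed term applied to $F_1,\dots,F_n$, so $\fix_n$ is linear. For $k=0$, formula \eqref{eq:level} says that $V(a)=F_i\,y_1\cdots y_n$, where $y_j$ is the value of $V$ at a list beginning with $j$. By Lemma~\ref{lem:forget}, this is the fixed-point equation.

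Finally, let $u\colon p\to q$ be injective, let $t\in(\LCb^{(p)})^q$, and let $i\in p$. Write $F',H',V'$ for the data of the $p$-ary system in the coherence equation, and $F,V$ for those of the $q$-ary system. Then
\[
F_{u(j)}\,y_1\cdots y_q=F'_j\,y_{u(1)}\cdots y_{u(p)}.
\]
Choose $a'\in S_p$ with $a'(1)=i$. By injectivity, there is $a\in S_q$ with $a(l)=u(a'(l))$ for $l\le p$. In \eqref{eq:level} with $k=p$, we have $ah(1)=u(a'h(1))$ and $y_{u(j)}=x_{(a'h)^{-1}(j)}$. Therefore
\[
V(a)=L_p\,(H'_{a'h})_{h\in S_p}=V'(a'),
\]
which is coherence along $u$. \qed

\section{Examples}\label{s:examples}

Lemma~\ref{lem:bounded} and Proposition~\ref{prop:loops}(2) give a practical test. Two translations are not convertible if some family $pq^kr$ is built from returns in one term and always ends with a forward edge in the other.

\subsection{Example: The identities of iteration theories}

Each row of the following table shows two terms with the same tree, and a family of paths that separates them. We omit vacuous binders and take $n\ge2$.
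\[
\begin{array}{lll}
\text{returns in} & \text{forward edges in} & \text{paths}\\ \hline
\mu z.f(z,z) & \mu x.f(x,\mu y.f(x,y)) & 1^k2\\
\mu x.f(g(x)) & f(\mu x.g(f(x))) & (11)^{k+1}\\
\mu x.f(x) & \mu x.f^n(x) & 1^{nk+1}\\
\mu x.f(x,\mu y.g(x,y)) & \mu x.f(x,\mu y.g(\mu z.f(z,y),y)) & (21)^{k+1}
\end{array}
\]
The first row recovers the answer to Plotkin's question from \cite{EHKP14}. The next two exclude dinaturality and the power identities. Thus no confluent left-linear system can prove any of these identities for a definable operator, whatever auxiliary symbols it uses.

The last row compares the two ways of solving a binary system by Beki\'c's elimination of one unknown after the other \cite{Bek84}. They never agree. So the symmetric operators of Theorem~\ref{thm:inj} cannot be obtained by applying this elimination to any unary operator.

\subsection{Example: Typed terms with recursion at ground type}\label{ss:ground}

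Consider the simply typed lambda calculus, in Curry style over a ground type $o$, with a binder $\mu x.s$ and its unfolding rule. Let $Y$ be a closed term with $Yf=_{\beta\eta}f(Yf)$. Write $s^Y$ for the result of replacing each $\mu x.s'$ in $s$ by $Y(\lambda x.s')$.

\begin{cor}
Let $s$ and $t$ have the same type in the same context, and suppose that they use $\mu$ only at type $o$. Then $s^Y=_{\beta\eta}t^Y$ if and only if $s=_{\beta\eta\mu}t$.
\end{cor}
\begin{proof}
Only the direct implication needs proof. Regarding $\mu$ as a constant of type $(o\to o)\to o$, we may assume that $s$ and $t$ are $\beta$-normal and $\eta$-long. Take inert symbols $\mathsf a$ and $\mathsf l$ of arities $[0,0]$ and $[1]$. Let $\hat s$ be the $\mu$-term obtained from $s$ by replacing application and abstraction by these symbols. Define operations on untyped terms by ${\downarrow_o}M={\uparrow_o}M=M$ and
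\[
{\downarrow_{\sigma\to\tau}}M=\mathsf l\bigl(v.{\downarrow_\tau}(M\,({\uparrow_\sigma}v))\bigr),
\qquad
{\uparrow_{\sigma\to\tau}}M=\lambda z.{\uparrow_\tau}\,\mathsf a(M,{\downarrow_\sigma}z).
\]
Let $\theta$ substitute ${\uparrow}v$ for each free variable $v$, at its type, and put $G=Y(\lambda z.\ph(z))$. Then
\[
{\downarrow}(s^Y[\theta])=\hat s^{\,G},
\]
by induction on $s$. For an abstraction, this is one $\beta$-step. For $v\,s_1\cdots s_n$ of type $o$, we use
\[
({\uparrow}v)M_1\cdots M_n=\mathsf a(\cdots\mathsf a(v,{\downarrow}M_1)\cdots,{\downarrow}M_n).
\]
For $\mu x.s'$, we use that ${\uparrow_o}$ and ${\downarrow_o}$ are identities.

Hence $s^Y=t^Y$ implies $\hat s^{\,G}=\hat t^{\,G}$. Theorem~\ref{thm:free} gives $\hat s=_\mu\hat t$. Reading $\mathsf a$ and $\mathsf l$ as application and abstraction again, we obtain $s=_{\beta\eta\mu}t$.
\end{proof}

\subsection{Example: Failure at a higher type}\label{ss:higher}

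The restriction to ground type cannot be dropped. Put $C=\lambda zxy.zyx$, so that $C(Cz)=_{\beta\eta}z$. Choose a closed term $M$ with $M\,g\,h=g\,(M\,h\,g)$, and put
\[
Y=\lambda f.\,M\,(\lambda z.f(Cz))\,C.
\]
Then $Yf=f(C(C(Yf)))=f(Yf)$, so $Y$ is a fixed-point combinator of $\LCb$. With $I=\lambda z.z$, we have $YI=M\,C\,C=C(YI)$. Consequently
\[
YI\,x\,y=YI\,y\,x.
\]
These are the translations of $(\mu h.h)\,x\,y$ and $(\mu h.h)\,y\,x$, where $h$ has type $o\to o\to o$. Each of the latter terms reduces only to itself, so by confluence they are not $\beta\eta\mu$-convertible.

The fixed-point equation for this $Y$ uses $\eta$. The example therefore does not refute the conjecture for combinators that satisfy the equation up to $\beta$ alone.

\section{Conclusion}

\subsection*{Summary}

Every unary fixed-point operator definable by confluent left-linear rewriting gives a faithful model of the syntax with recursion, over every algebraic signature. The unfolding equation is thus a complete axiomatisation of the identities between $\mu$-terms that any such operator satisfies.

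For systems of equations, the dividing line in the lambda calculus is injectivity. A single family of operators is coherent along all injections, and no operators are coherent along any other map.

For simply typed terms modulo $\beta\eta$, faithfulness holds with recursion at ground type and can fail at higher types. We have not determined whether it holds at all types for combinators that satisfy the fixed-point equation up to $\beta$.

\end{document}
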